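# Lev's isoperimetric theorem from one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lev proved that a subset of an abelian group is large if its edge boundary with respect to an independent set is small. We give a self-contained proof in a few lines. To each direction we attach a matrix with entries $0,\pm1$. The product of these matrices again has entries $0,\pm1$, and Hadamard's bound for its determinant gives the theorem with exactly Lev's constant.

## 1. The theorem and earlier proofs

Let $A$ and $S=\{s_1,\dots,s_n\}$ be finite non-empty subsets of an abelian group, with $n=|S|$. Put
$$\partial_S(A)=|\{(a,s)\in A\times S:\ a+s\notin A\}|.$$
The set $S$ is *independent* if the sum $\langle s_1\rangle+\dots+\langle s_n\rangle$ is direct. Let $d$ be the smallest order of an element of $S$. We allow $d=\infty$, with $1/\infty=0$.

**Theorem 1** (Lev [9, Theorem 2]). *If $S$ is independent and $\partial_S(A)\le(1-\gamma)n|A|$ with $\gamma\in(0,1]$, then*
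$$|A|\ge 4^{(1-1/d)\gamma n}.$$

For the group $C_2^n$, this is the logarithmic form of the edge-isoperimetric inequality for the cube (see Harper [6] and Hart [7]). I know two earlier routes to the general theorem.

*Compression and induction.* Lev passes to a coset of $\langle S\rangle$ and defines compressions in abelian groups. He proves that they preserve earlier compressions and do not increase the boundary. This reduces the problem to an inequality for downsets in $\mathbb Z_{\ge0}^n$, which he proves by a double induction and a calculus estimate.

*Entropy.* Diskin and Samotij [3], building on Boucheron, Lugosi and Massart [2, §4.4], prove an edge-isoperimetric inequality for all product graphs. They do not state Theorem 1, but their argument adapts to give it, and this is the shortest earlier route I know. One passes to a coset, introduces coordinates, and takes a uniformly random point of $A$. One then bounds the number of edges in each direction by a conditional entropy and sums these bounds using Han's inequality [5]. That inequality carries the main work. It rests on the chain rule and on the fact that conditioning does not increase entropy.

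**What is new.** The contribution of this note is the proof in Section 2. It uses no compression, induction, entropy or calculus, and it needs no reduction to a coset. In both earlier routes, the main work is to combine the $n$ directions. Here they are combined by the identity $\det(M_1\cdots M_n)=\prod_i\det M_i$. The only other tool is that the volume of a parallelepiped is at most the product of its side lengths.

Section 3 records three by-products, none of which is needed for Theorem 1.

## 2. The proof

We use Hadamard's inequality [4]: *if all entries of a real or complex $N\times N$ matrix $M$ have modulus at most $1$, then*
$$|\det M|^2\le N^N.\tag{H}$$
Indeed, each row has length at most $\sqrt N$. Gram–Schmidt orthogonalization, without normalizing, preserves the determinant and lengthens no row. Once the rows are orthogonal, $|\det M|$ is the product of their lengths.

**Proof of Theorem 1.** Let $N=|A|$. An *$i$-edge* is an ordered pair $(a,a+s_i)$ of points of $A$. By hypothesis, the total number $e$ of edges, over all $i$, is at least $\gamma nN$. An *$i$-line* is a non-empty intersection of $A$ with a coset of $\langle s_i\rangle$.

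Fix any linear order on $A$. Define matrices $M_1,\dots,M_n$, with rows and columns indexed by $A$, by
$$M_i(a,b)=\begin{cases}\ \ \,1&\text{if $a,b$ lie on the same $i$-line and } a\le b,\\ -1&\text{if $a,b$ lie on the same $i$-line and } a>b,\\ \ \ \,0&\text{otherwise.}\end{cases}$$
Let $M=M_1\cdots M_n$.

*Step 1: the entries of $M$ are $0,\pm1$.* The entry $M(a,b)$ is the sum of $\prod_i M_i(a_{i-1},a_i)$ over all walks $a=a_0,a_1,\dots,a_n=b$ in $A$. In a non-zero term, the $i$th step $a_i-a_{i-1}$ lies in $\langle s_i\rangle$, and the steps add up to $b-a$. By independence, this determines every step. So at most one term is non-zero.

*Step 2: $\det M\ge2^{(1-1/d)e}$.* When its rows and columns are grouped by $i$-lines, $M_i$ is block diagonal. Take an $i$-line with $k$ points. Adding the first row of its block to the other rows gives a triangular matrix with diagonal $1,2,\dots,2$. For example,
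$$\begin{pmatrix}1&1&1\\-1&1&1\\-1&-1&1\end{pmatrix}\longrightarrow\begin{pmatrix}1&1&1\\0&2&2\\0&0&2\end{pmatrix}.$$
So the block has determinant $2^{k-1}$. The number $m$ of $i$-edges on the line is at most $k-1$, unless the line is a whole coset, in which case $m=k\ge d$. In both cases $k-1\ge(1-1/d)m$. Multiplying over all $i$ and all $i$-lines proves the claim.

By the two steps and (H),
$$4^{(1-1/d)\gamma nN}\le(\det M)^2\le N^N.$$
Take $N$th roots. ∎

**Remark.** Take $A=\{0,1\}^n\subset\mathbb Z^n$ in lexicographic order, with $S$ the standard basis. Then $M$ is a Hadamard matrix and equality holds throughout. Up to signs, $M_1\cdots M_n$ is the factorization used in the fast Walsh–Hadamard transform. Comparing the determinant of such a transform with those of its sparse factors is the idea of Morgenstern's lower bound for the fast Fourier transform [10]. I have not seen it used for edge isoperimetry.

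## 3. By-products

We keep the notation $N$ and $e$ from Section 2.

### 3.1 Lev's downset inequality

The auxiliary inequality on which Lev's proof rests comes from the same determinant. Let $A\subset\mathbb Z^n$, let $S$ be the standard basis, and let $\pi_i$ be the projection that forgets the $i$th coordinate. The number of $i$-lines is $|\pi_i(A)|$, so $\det M_i=2^{N-|\pi_i(A)|}$. Thus (H) reads
$$\sum_{i=1}^n\bigl(|A|-|\pi_i(A)|\bigr)\le\tfrac12|A|\log_2|A|.$$

If $A\subset\mathbb Z_{\ge0}^n$ is a downset, the $i$th summand counts the points of $A$ whose $i$th coordinate is non-zero. So a point of $A$ has on average at most $\frac12\log_2|A|$ non-zero coordinates. This is [9, Theorem 3].

### 3.2 The best constant for every $d$

A different choice of blocks gives the optimal bound.

**Theorem 2.** *Under the hypotheses of Theorem 1, $|A|\ge q^{\gamma n}$, where $q=\min(d,4)$.*

**Proof.** On a line with $k$ points, use the Fourier block $F=(\omega^{uv})_{0\le u,v<k}$, where $\omega$ is a primitive $k$th root of unity. Since $FF^*=kI$, we have $|\det F|^2=k^k$. The argument of Step 1 shows that every entry of $M$ has modulus at most $1$.

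With $m$ as in Step 2, we claim that $k^k\ge q^m$. If $k\ge q$, this follows from $m\le k$. If $k<q$, then $k\le3$ and the line is not a whole coset, so $q^m\le4^{k-1}\le k^k$.

Hence $q^{\gamma nN}\le q^e\le|\det M|^2\le N^N$. ∎

The base $q$ cannot be improved for any $d\ge2$. Let $S$ be the standard generating set of $C_d^n$, where $C_\infty=\mathbb Z$. For $d\le4$, equality holds with $A=C_d^n$ and $\gamma=1$. For $d\ge4$, it holds with $A=\{0,1\}^n$ and $\gamma=1/2$.

In particular, the factor $1-1/d$ in Theorem 1 can be dropped whenever $d\ge4$. Lev [9, §5] asks whether it can be dropped for homocyclic groups of exponent at least $5$. For their standard generating sets, the answer is therefore yes. Theorem 2 can also be obtained by the entropy route of Section 1, so I claim only the proof as new.

### 3.3 Dissociated sets

Step 1 says that a walk is determined by its ends. This observation remains useful without any product structure. Call $S$ *dissociated* if it satisfies no non-trivial relation with coefficients in $\{0,\pm1\}$.

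For dissociated $S$, Lev [9, §5] records Bloom's bound $|A|>\exp(c\gamma^2n)$. Shkredov and Yekhanin [11, Theorem 3.1] prove, in finite groups, that $n=O(\gamma^{-1}\log|A|)$ when each $s\in S$ is a difference of two elements of $A$ in at least $\gamma|A|$ ways. The following statement contains both bounds, and $A=C_2^n$ shows that its constant is optimal.

**Theorem 3.** *If $S$ is dissociated and $\partial_S(A)\le(1-\gamma)n|A|$, then $|A|\ge2^{\gamma n}$.*

Here we count the walks directly. We use Knuth's estimator for the number of leaves of a tree [8], together with a stationary walk in the manner of Alon, Hoory and Linial [1].

**Proof.** Choose $a_0\in A$ and signs $\eta_1,\dots,\eta_n\in\{\pm1\}$ uniformly and independently. For $i=1,\dots,n$, define $a_i$ as follows. If $a_{i-1}+\eta_is_i\in A$, toss a fair coin to decide whether $a_i$ is this point or $a_{i-1}$. Otherwise put $a_i=a_{i-1}$. Let $Z$ be the number of tosses.

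Averaged over $\eta_i$, the transition matrix of step $i$ is symmetric. So every $a_i$ is uniform on $A$. The probability of a toss at step $i$ is therefore the number of $i$-edges divided by $N$. Hence $\mathbb EZ=e/N\ge\gamma n$.

Now condition on $a_0$ and all the signs. A possible walk with $z$ tosses has probability $2^{-z}$, so the conditional mean of $2^Z$ is the number of possible walks. Since $S$ is dissociated, these walks end at distinct points of $A$. By Jensen's inequality,
$$N\ge\mathbb E\,2^Z\ge2^{\mathbb EZ}\ge2^{\gamma n}.\qquad∎$$
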